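\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Linear modes of arbitrary capacitive defects in an electrical lattice:\\ Sharp bounds and optimal design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The localized modes of a bi-inductive electrical lattice are known in closed form when one capacitor, in the bulk or at the end, is replaced. Here any number of capacitors may be replaced. We show that every set of frequencies outside the band, finite or accumulating only at the band edges, is the localized spectrum of such a defect. We find in closed form the infimum of the total capacitance mismatch that this requires, in the bulk and at a boundary. Conversely, the frequencies of a bulk defect of one sign determine its total mismatch to within a factor of two, and this factor is optimal. Finally, for defects of given width, we find the least mismatch that places the $N$th mode at a given frequency, along with the optimal capacitors, the mode profile and the threshold for $N$ modes. The known bulk and surface formulas are the one-site cases of these results.
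\end{abstract}

\maketitle

\section{Introduction}

A defect in a harmonic lattice can trap vibrations at frequencies that the perfect lattice does not transmit~\cite{montroll}. Such modes have been worked out for one or two defects in many settings, including granular crystals~\cite{granular} and chains of subwavelength resonators~\cite{adh,gong}. For more defects, Green's functions lead to a linear system with one equation per defect~\cite{roy}. This gives the frequencies of a particular configuration. It does not tell us which frequencies are possible, or how large a defect they require.

Electrical lattices are well suited to these questions, because each element and the boundary can be chosen at will. Molina, English, Chang and Kevrekidis~\cite{meck} found the frequency and profile of the mode bound to one capacitive impurity in a bi-inductive lattice, both in the bulk and at a grounded end. They showed that the surface mode needs a minimum mismatch, and they confirmed their formulas by measurement. The one-impurity problem was later extended to fractional coupling~\cite{frac}.

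Less is known for arbitrary defects. Thomas et al.~\cite{thomas} proved that any net decrease of mass binds a mode in an acoustic chain. The closest quantitative result is the eigenvalue bound of Hundertmark and Simon for Jacobi matrices~\cite{hs}. It is exact for one on-site impurity, but not for a capacitor, which alters both diagonal and off-diagonal entries. For the continuous Schr\"odinger equation, the integral of an attractive potential lies between two and four times the sum of the decay rates of its bound states~\cite{hlt,ggm,schmincke}. Extremal problems for one eigenvalue go back to Krein's work on strings~\cite{krein}; see also Refs.~\cite{canada,guo}. On the design side, Ref.~\cite{ahk} realizes one or two prescribed frequencies in non-Hermitian resonator chains and comments on larger numbers. Smallest potentials with finitely many prescribed eigenvalues have been studied on an interval~\cite{valeev}.

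In this paper we extend the bulk and surface results of Ref.~\cite{meck} to arbitrary capacitive defects. Result 1 bounds the total mismatch of a bulk defect from both sides by its frequencies, with optimal constants. Result 2 identifies all possible localized spectra and the infimum of the mismatch for each of them. Result 3 gives closed forms for the best possible $N$th mode of a defect of given width. The methods that we borrow are credited where they are used.

Section II sets up the model. Section III develops the Green's function formalism and derives Results 1 and 2, with one construction deferred to the Appendix. Section IV derives Result 3, and Section V lists our conclusions and some open problems.

\section{The model}

We use the circuit of Ref.~\cite{meck}. Node $n$ is grounded through an inductor $L_2$ and a capacitor $C_n=C\delta_n$ in parallel, and neighboring nodes are joined by inductors $L_1$. A \emph{defect} is any sequence of mismatches $v_n=\delta_n-1>-1$ that tends to zero at infinity. An \emph{impurity} is a site with $v_n\ne0$, and a defect is \emph{finite} if it has finitely many impurities. The total mismatch is
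\be
M=\sum_n|v_n| .
\ee
Put $\omega_{1,2}^2=1/(L_{1,2}C)$, $g=\omega_2^2/\omega_1^2>0$ and $\lambda=\Omega^2/\omega_1^2$. A voltage pattern $U_n\cos\Omega t$ obeys
\be
(KU)_n\equiv(g+2)U_n-U_{n+1}-U_{n-1}=\lambda\,\delta_nU_n .
\label{model}
\ee
In the bulk, $n$ runs over all integers. At a boundary $n\ge0$, and node $0$ is also grounded through a terminal inductor $L_e$. This amounts to
\be
U_{-1}=b\,U_0,\qquad b=1-L_1/L_e .
\ee
The grounded end of Ref.~\cite{meck} is $b=0$, and an open end is $b=1$. We allow $|b|\le1$, which covers all inductive terminations that bind no mode by themselves. In every case $g\le K\le g+4$.

Equation~(\ref{model}) is the eigenvalue problem of the positive Jacobi matrix $J=\delta^{-1/2}K\delta^{-1/2}$, a compact perturbation of $K$. Its eigenvalues outside the band $[g,g+4]$ are simple and can accumulate only at the band edges. We call their set $\Sigma$ the \emph{localized spectrum}. Outside the band we write
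\be
\lambda=g+2-2\sigma\cosh\kappa>0,\qquad \kappa>0,
\ee
with $\sigma=+1$ below the band and $\sigma=-1$ above it. The band edge on side $\sigma$ is $\lambda_e=g+2-2\sigma$. With $\psi_n=\sigma^nU_n$, both sides obey
\be
(A_\kappa\psi)_n\equiv2\cosh\kappa\;\psi_n-\psi_{n+1}-\psi_{n-1}=\lambda\sigma v_n\psi_n ,
\label{stag}
\ee
where $\psi_{-1}=\beta\psi_0$ and $\beta=\sigma b$ at a boundary. The operator $A_\kappa$ is strictly positive. The associated quadratic form is
\be
Q_\lambda[\psi]=\langle\psi,A_\kappa\psi\rangle-\lambda\sigma\sum_nv_n\psi_n^2=\sigma\langle U,(K-\lambda\delta)U\rangle ,
\ee
and the last expression shows that it increases with $\kappa$.

We order the modes of one side by $\kappa_1>\kappa_2>\cdots$, and set $\kappa_j=0$ if there is no $j$th mode. The min-max principle for $J$ states that
\be
\kappa_j\ge\kappa\quad\Longleftrightarrow\quad Q_\lambda\le0\ \text{on some $j$-dimensional subspace}.
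\label{minmax}
\ee

\section{The Green's function formalism}

Let $G=A_\kappa^{-1}$, and let the superscript $\infty$ denote the bulk. Direct substitution gives
\be
G^\infty_{nm}=\frac{e^{-\kappa|n-m|}}{2\sinh\kappa},\qquad
G_{nm}=\frac{e^{-\kappa|n-m|}+r\,e^{-\kappa(n+m+1)}}{2\sinh\kappa},\qquad
r=\frac{\beta-e^{-\kappa}}{1-\beta e^{-\kappa}},
\label{green}
\ee
for the bulk and the boundary respectively, with $|r|\le1$. A single impurity at site $n$ has a mode at $\lambda$ exactly when $\sigma v_n$ equals
\be
m_n(\lambda)=\frac1{\lambda G_{nn}}=\min_{\psi_n=1}\frac{\langle\psi,A_\kappa\psi\rangle}{\lambda}.
\label{single}
\ee
By the Cauchy--Schwarz inequality, the only minimizer is $\psi_m=G_{mn}/G_{nn}$. Since
\be
\frac{\langle\psi,A_\kappa\psi\rangle}{\lambda}=\frac{\sigma}{\lambda}\langle U,KU\rangle-\sigma\langle U,U\rangle ,
\label{mono}
\ee
$m_n$ is strictly increasing in $\kappa$, and $m_n<1$ above the band. In the bulk, $m_n$ equals
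\be
\mu(\lambda)=\frac{2\sinh\kappa}{\lambda}
=\frac{\sqrt{(\Omega^2-\omega_2^2)(\Omega^2-\omega_2^2-4\omega_1^2)}}{\Omega^2}.
\ee
Solving $|\delta-1|=\mu(\lambda)$ for $\Omega^2$ gives Eq.~(14) of Ref.~\cite{meck}. We now determine what becomes of this relation for a general defect, writing $\mu_j=\mu(\lambda_j)$.

\subsection{Electrical defect in the bulk}

We first bound $M$ from below, by adapting the argument of Refs.~\cite{hlt,hs} to a perturbation proportional to $\lambda$. We may assume $M<\infty$. Fix a side $\sigma$, and put $w_n=\max(\sigma v_n,0)$ and $M_\sigma=\sum_nw_n$, so that $M=M_++M_-$. By Eq.~(\ref{minmax}), for each mode $j$ on this side there is a $j$-dimensional subspace on which
\be
\langle\psi,A^\infty_{\kappa_j}\psi\rangle\le\lambda_j\sum_nw_n\psi_n^2 .
\label{sub}
\ee
The $j$th largest eigenvalue of $(G^\infty)^{1/2}w(G^\infty)^{1/2}$ is therefore at least $1/\lambda_j$. The same holds for $w^{1/2}G^\infty w^{1/2}$, which has the same nonzero eigenvalues. Let $E_j(\kappa)$ be the sum of the $j$ largest eigenvalues of the positive matrix
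\[
(B_\kappa)_{nm}=\sqrt{w_n}\,e^{-\kappa|n-m|}\sqrt{w_m},
\]
with $E_0=0$. We have shown that $\mu_j\le E_j(\kappa_j)-E_{j-1}(\kappa_j)$.

Proposition 2.7 of Ref.~\cite{hs} states that each $E_j$ is nonincreasing in $\kappa$ when $w\ge0$ has finite support. This extends to summable $w$ by a norm limit. Hence, for the first $N$ modes,
\be
\sum_{j=1}^N\mu_j\le E_N(\kappa_N)-\sum_{j=1}^{N-1}\big[E_j(\kappa_{j+1})-E_j(\kappa_j)\big]\le\sum_nw_n .
\label{lower}
\ee
Adding the two sides gives $\sum_{\lambda\in\Sigma}\mu(\lambda)\le M$.

Equality requires equality on both sides of the band. If a side has two or more modes, $w$ occupies at least two sites. The leading eigenvector of $B_{\kappa_1}$ is positive on these sites, so $E_1(\kappa_2)>E_1(\kappa_1)$. Equation~(\ref{lower}) is then strict, by a margin independent of $N$. If a side has one mode $\psi$, scale it so that $\psi_m=\max_n|\psi_n|=1$. Then
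\be
\mu_1\le\frac{\langle\psi,A^\infty_{\kappa_1}\psi\rangle}{\lambda_1}=\sum_n\sigma v_n\psi_n^2\le M_\sigma .
\label{one}
\ee
Equality on the left forces $\psi_n=e^{-\kappa_1|n-m|}$. Equality on the right then forces $m$ to be the only impurity.

We next bound the defect from above. We use sum rules of the kind studied by Case and by Killip and Simon~\cite{case,ks}. As in the theory of strings~\cite{ek}, we expand about zero frequency, where the capacitors have no effect.

Let the defect be finite, and let $j$ now run over the modes of both sides. Put $\lambda(z)=g+2-z-z^{-1}$ and $z_j=\sigma_je^{-\kappa_j}$. For $0<|z|<1$, the kernel of $(K-\lambda)^{-1}$ is $z^{|n-m|}/(z^{-1}-z)$. Define the determinant over the impurity sites
\be
a(z)=\det\big[1-c(z)\,z^{|n-m|}v_m\big],\qquad
c(z)=\frac{\lambda(z)}{z^{-1}-z}=\frac{(g+2)z-1-z^2}{1-z^2}.
\label{det}
\ee
This is a real rational function, analytic in the unit disk, with $a(0)=\prod_n\delta_n$. It equals $\prod_n\delta_n$ times the perturbation determinant $\det[(J-\lambda)(K-\lambda)^{-1}]$. Its zeros in the disk are therefore the $z_j$, and they are simple.

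For $z=e^{ik}$ with $0<k<\pi$, write $z^{|n-m|}=z^{n-m}+Y_{nm}$. The first term has rank one, and $Y_{nm}=0$ for $n\ge m$. The triangular system $f_n=z^n+c\sum_mY_{nm}v_mf_m$ defines the solution of Eq.~(\ref{model}) that equals $z^n$ to the right of the defect. The rank-one determinant formula gives $a=1-c\sum_mz^{-m}v_mf_m$. To the left of the defect we thus have $f_n=az^n+\tilde az^{-n}$ for some $\tilde a$, so $1/a$ is the transmission amplitude. Conservation of the current $\mathrm{Im}(\bar f_nf_{n+1})$ gives $|a|^2=1+|\tilde a|^2$. Hence
\[
\rho(k)=\frac1\pi\ln|a(e^{ik})|\ge0 .
\]
With $\Lambda(k)=g+2-2\cos k$, the Poisson--Jensen formula for real $z$ in the disk reads
\be
\ln|a(z)|=\sum_j\ln\left|\frac{z-z_j}{1-zz_j}\right|+(z^{-1}-z)\int_0^\pi\frac{\rho(k)\,dk}{\Lambda(k)-\lambda(z)} .
\label{pj}
\ee
The possible poles of $a$ at $z=\pm1$ give only integrable singularities of $\rho$.

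Let $z_0\in(0,1)$ be the root of $\lambda(z_0)=0$, and put $S=z_0^{-1}-z_0=\sqrt{g(g+4)}$. Near $z_0$, Eq.~(\ref{det}) gives $\ln a=-(\lambda/S)\sum_nv_n+O(\lambda^2)$. The identity $\lambda_j=(z_j-z_0)(1-z_0z_j)/(z_0z_j)$ gives
\[
\sinh\ln\left|\frac{1-z_0z_j}{z_0-z_j}\right|=\frac{S\mu_j}{2},\qquad
z\frac{d}{dz}\ln\left|\frac{z-z_j}{1-zz_j}\right|\,\bigg|_{z=z_0}=-\sigma_j\mu_j .
\]
We now evaluate Eq.~(\ref{pj}) and its derivative $z\,d/dz$ at $z_0$, where $z\,d\lambda/dz=S$. This yields two sum rules:
\begin{align}
2\int_0^\pi\frac{\rho}{\Lambda}\,dk&=\sum_j\eta_j,\qquad
\eta_j\equiv\frac2S\,\mathrm{arsinh}\frac{S\mu_j}{2}<\mu_j ,
\label{sr1}\\
\int_0^\pi\frac{\rho}{\Lambda}\left[g+2-\frac{g(g+4)}{\Lambda}\right]dk&=\sum_nv_n-\sum_j\sigma_j\mu_j .
\label{sr2}
\end{align}
The first says that the localized frequencies alone fix a band average of the transmission loss. In the second, the bracket runs from $-2$ to $2$ across the band. Since $\rho\ge0$, we obtain
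\be
\Big|\sum_nv_n-\sum_j\sigma_j\mu_j\Big|\le\sum_j\eta_j .
\label{net}
\ee

Suppose that $\sigma v_n\ge0$ for all $n$. Then all modes lie on side $\sigma$, and Eq.~(\ref{net}) gives $M\le\sum_j(\mu_j+\eta_j)$. This also holds for an infinite defect. Indeed, truncating the defect raises $Q_\lambda$ and so cannot increase any $\kappa_j$, while $\mu_j+\eta_j$ increases with $\kappa_j$.

To test this bound, take a slab with $\sigma v_n=\epsilon$ for $1\le n\le D$. The functions $\sin(k_in)$, with $k_i=\pi i/(D+1)$, diagonalize $Q_\lambda$ restricted to the slab. The eigenvalues are
\[
4(1+\sigma\epsilon)\sinh^2(\kappa/2)+4\sin^2(k_i/2)-\lambda_e\epsilon .
\]
By Eq.~(\ref{minmax}), $4(1+\sigma\epsilon)\sinh^2(\kappa_j/2)\ge\lambda_e\epsilon-k_j^2$. Moreover $\lambda_j=\lambda_e[1+O(\epsilon)]$ uniformly in $j$ and $D$. It follows that
\[
\liminf_{D\to\infty}\frac{\sum_j\mu_j}{M}\ge\frac{1-O(\epsilon)}{\pi\epsilon}\int_0^{\sqrt{\lambda_e\epsilon}}\frac{2}{\lambda_e}\sqrt{\lambda_e\epsilon-k^2}\,dk=\frac12-O(\epsilon).
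\]
For the opposite estimate, write $\langle\psi,A^\infty_\kappa\psi\rangle=\sum_n[(\psi_{n+1}-\psi_n)^2+4\sinh^2(\kappa/2)\psi_n^2]$ and drop the two bonds joining the slab to the exterior. This lowers $Q_\lambda$. The exterior part is positive, and the slab has the eigenvalues displayed above with $k_i$ replaced by $k_i'=\pi(i-1)/D$. Every mode thus obeys $4(1+\sigma\epsilon)\sinh^2(\kappa_j/2)\le\lambda_e\epsilon-4\sin^2(k_j'/2)$, and the same integral bounds the upper limit by $\frac12+O(\epsilon)$. So $M/\sum_j\mu_j\to2$ when $D\to\infty$ and then $\epsilon\to0$. We have proved the following.

\medskip
\noindent\textbf{Result 1.} \emph{Every finite bulk defect obeys Eq.~(\ref{net}). Every bulk defect of one sign, finite or not, obeys}
\be
\sum_j\mu_j\;\le\;M\;\le\;\sum_j\left[\mu_j+\frac2S\,\mathrm{arsinh}\frac{S\mu_j}{2}\right]\;\le\;2\sum_j\mu_j .
\label{twosided}
\ee
\emph{The first inequality holds for mixed signs as well. For $0<M<\infty$, it is an equality only for a single impurity. The factor $2$ cannot be lowered, for any $g$ and either sign.}
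\medskip

For a weak defect of one sign, Eq.~(\ref{twosided}) gives $\sum_j2\sinh\kappa_j\le\lambda_eM$ to leading order. Theorem 1 of Ref.~\cite{hs}, applied to $J$, has $g+6$ in place of $\lambda_e$. For $g=1$, close to the value in Ref.~\cite{meck}, the constant drops from $7$ to $1$ below the band and from $7$ to $5$ above it.

For mixed signs, Eq.~(\ref{net}) implies $\sigma\sum_nv_n\le2\sum_{\sigma_j=\sigma}\mu_j$. A net mismatch therefore forces a definite amount of binding on the corresponding side. This is a quantitative counterpart, for the present lattice, of the existence criterion of Ref.~\cite{thomas}.

\subsection{Electrical defect at the boundary}

By Eq.~(\ref{green}), an impurity on the end site needs the strength
\be
m_0(\lambda)=\frac{e^\kappa-\beta}{\lambda}=\mu(\lambda)-s(\lambda),\qquad
s(\lambda)=\frac{\sigma b-e^{-\kappa}}{\lambda}.
\ee
Thus $s$ is the mismatch saved by using the end rather than the bulk. Let $s_\sigma$ be the largest value of $s$ among the modes on side $\sigma$, or zero if none is positive. A positive supremum is attained, because $s$ has a nonpositive limit at the band edge. At most one of $s_+$ and $s_-$ is nonzero, since $s>0$ requires $\sigma b>0$.

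Take a $j$-dimensional subspace on which $Q_{\lambda_j}\le0$. Extend its elements to the whole line by $\psi_{-n}=e^{-n\kappa_j}\psi_0$ for $n\ge1$. The extension satisfies $A^\infty_{\kappa_j}\psi=0$ on the negative sites, so
\[
\langle\psi,A^\infty_{\kappa_j}\psi\rangle=\langle\psi,A_{\kappa_j}\psi\rangle+\lambda_js(\lambda_j)\psi_0^2 .
\]
Equation~(\ref{sub}) therefore holds for all $j$, if we set $w_n=0$ for $n<0$ and increase $w_0$ by $s_\sigma$. Equation~(\ref{lower}) then gives $\sum_j\mu_j\le M_\sigma+s_\sigma$, strictly so for two or more modes.

For one mode, Eq.~(\ref{one}) becomes $\mu_1\le\sum_n\sigma v_n\psi_n^2+s(\lambda_1)\psi_0^2\le M_\sigma+s_\sigma$. As before, equality forces a single impurity, and it also forces $s(\lambda_1)\ge0$. When $s(\lambda_1)\ge0$, equality is reached by an impurity on the end site.

The Appendix shows that these lower bounds can be approached for every prescribed spectrum. Call a set $\Sigma\subset(0,g)\cup(g+4,\infty)$ \emph{admissible} if it is bounded and has no accumulation point other than $g$ and $g+4$. We arrive at the following statement.

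\medskip
\noindent\textbf{Result 2.} \emph{In the bulk, and at any boundary with $|b|\le1$, the localized spectra of capacitive defects are exactly the admissible sets. One impurity per frequency suffices. The infimum of $M$ over all defects with localized spectrum $\Sigma$ is}
\be
M_*(\Sigma)=\sum_{\lambda\in\Sigma}\mu(\lambda)-s_*,\qquad
s_*=\begin{cases}0&\text{in the bulk},\\
\max\big(\{0\}\cup\{s(\lambda):\lambda\in\Sigma\}\big)&\text{at a boundary}.\end{cases}
\label{cost}
\ee
\emph{If $0<M_*<\infty$, the infimum is attained if and only if $\Sigma$ is a single point $\lambda$ and, at a boundary, $s(\lambda)\ge0$.}
\medskip

A boundary can thus lower the cost of one mode only, and the grounded end lowers none. The favored mode need not be the most strongly localized one. For example, take $g=1$, $b=-1$ and $\Sigma=\{19/3,\,109/9\}$, so that $e^\kappa=3$ and $9$. The savings are $2/19$ and $8/109$, and the end site should be given to the first, broader mode.

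\section{The optimal defects of finite width}

The construction behind Eq.~(\ref{cost}) uses widely separated impurities. We now confine the defect to the window $0\le n\le D-1$, allowing either sign at each site. Suppose that its $N$th mode $\psi$ on side $\sigma$ lies at $\lambda$. We ask how small $M$ can be. This is a lattice version of Krein's problem~\cite{krein}, and, as in continuous problems of that type~\cite{canada}, we split the mode at its nodes.

Minimizing $Q_\lambda$ over the values outside the window leaves a $D\times D$ tridiagonal matrix with off-diagonal entries $-1$. Like $Q_\lambda$, it has exactly $N-1$ negative eigenvalues, and the restriction of $\psi$ is its null vector. For such a matrix, the eigenvector of the $N$th lowest eigenvalue has exactly $N-1$ sign changes~\cite{gk}. Outside the window, $\psi$ decays as a pure exponential.

We can therefore split the lattice into consecutive intervals $I_1,\dots,I_N$ with $(-1)^k\psi\ge0$ on $I_k$, after a choice of overall sign. On each $I_k$, $|\psi|$ has a positive maximum at a point $x_k$ of the window. Set $c_n=1/|\psi_{x_k}|$ for $n\in I_k$, and $\phi_n=c_n\psi_n$. Multiplying Eq.~(\ref{stag}) by $c_n^2\psi_n$ and summing gives
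\[
Q_\lambda[\phi]=\sum_n\psi_n\psi_{n+1}(c_{n+1}-c_n)^2\le0 ,
\]
because $c_n$ jumps only where $\psi_n\psi_{n+1}\le0$. Since $|\phi_n|\le1$,
\be
\lambda M\ge\langle\phi,A_\kappa\phi\rangle,\qquad \phi_{x_k}=(-1)^k .
\label{nodal}
\ee

Among all sequences with these values at the $x_k$, the form is smallest for the one that solves $A_\kappa\Phi=0$ at every other site. With $h_k=x_{k+1}-x_k$, it is
\be
\Phi_n=\begin{cases}
-G_{nx_1}/G_{x_1x_1},& n\le x_1,\\[3pt]
(-1)^k\,\dfrac{\sinh[\kappa(x_k+h_k/2-n)]}{\sinh(\kappa h_k/2)},& x_k\le n\le x_{k+1},\\[8pt]
(-1)^Ne^{-\kappa(n-x_N)},& n\ge x_N .
\end{cases}
\label{profile}
\ee
Evaluating $A_\kappa\Phi$ at the $x_k$ shows that $\Phi$ solves Eq.~(\ref{stag}) for the defect with the $N$ impurities
\be
\sigma v_{x_k}=\tau_{k-1}+\tau_k,\qquad
\tau_0=m_{x_1}-\frac\mu2,\qquad
\tau_k=\frac\mu2\coth\frac{\kappa h_k}{2}\ \ (0<k<N),\qquad
\tau_N=\frac\mu2 .
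\label{optimal}
\ee
These strengths are positive, and their sum is $\langle\Phi,A_\kappa\Phi\rangle/\lambda$. By Eq.~(\ref{nodal}), this sum is at most $M$.

The defect (\ref{optimal}) is physical for every choice of the $x_k$. Indeed, Eqs.~(\ref{green}) and (\ref{profile}) give $|\Phi_n|\le1$. Hence $\lambda|v_{x_k}|\le2\cosh\kappa+2$, which is less than $\lambda$ above the band, so all capacitances are positive. Finally, $\Phi$ has $N-1$ sign changes, so it is the $N$th mode of this defect. This proves the following.

\medskip
\noindent\textbf{Result 3.} \emph{Let $1\le N\le D$. Among all defects confined to $0\le n\le D-1$ whose $N$th mode on side $\sigma$ lies at $\lambda$, the least total mismatch is}
\be
M_{N,D}(\lambda)=\min_{0\le x_1<\dots<x_N<D}\left[m_{x_1}(\lambda)+\mu(\lambda)\sum_{k=1}^{N-1}\coth\frac{\kappa(x_{k+1}-x_k)}{2}\right].
\label{krein}
\ee
\emph{It is attained by the impurities (\ref{optimal}) at the minimizing sites, and their $N$th mode has the profile (\ref{profile}).}
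\medskip

By Eq.~(\ref{mono}), $M_{N,D}$ is strictly increasing in $\kappa$. The solution of $M_{N,D}(\lambda)=M$, when it exists, is thus the farthest from the band that a mismatch $M$ can move the $N$th mode. Likewise, $N$ modes can be bound with mismatch at most $M$ if and only if $M$ exceeds the limit of $M_{N,D}$ as $\kappa\to0$.

\subsection{Defect in the lattice bulk}

Here $m_x=\mu$. Since $\coth$ is convex and decreasing, for $N\ge2$ the optimal impurities span the window, with gaps as equal as possible. In particular,
\be
M_{N,D}(\lambda)\ge\mu(\lambda)\left[1+(N-1)\coth\frac{\kappa(D-1)}{2(N-1)}\right],
\ee
with equality when $N-1$ divides $D-1$. For $D=N$, the optimal frequency follows from a quadratic equation in $y=e^\kappa$:
\be
(N+\sigma M)y^2-\big[(g+2)M-2(N-1)\big]y+N-2+\sigma M=0 .
\ee
For $N=1$, this is the bulk relation $M=\mu(\lambda)$ of Ref.~\cite{meck}.

\subsection{Defect at the boundary}

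For $D=N$ and any $|b|\le1$, the corresponding equation is
\be
(N+\sigma M)y^2-\big[(g+2)M+\beta-2(N-1)\big]y+N-1+\sigma M=0 .
\ee
When $N=1$ and $b=0$, we have $y=\lambda M$ and hence $\delta\lambda^2-(g+2)\lambda+1/(\delta-1)=0$. Its roots are the surface frequencies of Ref.~\cite{meck}.

For the grounded end and any $D$, $m_x=(\mu/2)\{1+\coth[\kappa(x+1)]\}$. Equation~(\ref{krein}) then contains $2N-1$ hyperbolic cotangents of weight $\mu/2$, whose arguments add up to $\kappa(x_N+1)\le\kappa D$. By convexity,
\be
M_{N,D}(\lambda)\ge\frac{\mu(\lambda)}{2}\left[1+(2N-1)\coth\frac{\kappa D}{2N-1}\right].
\ee
Equality holds when $D=(2N-1)p$ for an integer $p$, with $x_k=(2k-1)p-1$. Letting $\kappa\to0$, we find that $N$ surface modes require
\be
M>\frac{(2N-1)^2}{D}\,\frac{\omega_1^2}{\omega_2^2}\quad\text{below the band},\qquad
M>\frac{(2N-1)^2}{D}\,\frac{\omega_1^2}{4\omega_1^2+\omega_2^2}\quad\text{above it}.
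\label{threshold}
\ee
These thresholds are exact when $2N-1$ divides $D$. For other $D$, the exact thresholds have $\min[1/(x_1+1)+\sum_k4/h_k]$ in place of $(2N-1)^2/D$. The case $N=D=1$ gives the two critical mismatches of Ref.~\cite{meck}.

\section{Conclusions \& Future Challenges}

We have shown that the one-impurity formulas for the bi-inductive lattice are the extreme cases of relations valid for all capacitive defects. Any admissible set of frequencies can be produced, and Eq.~(\ref{cost}) gives the infimum of the mismatch needed. A bulk defect of one sign never uses more than twice that amount. In a window of given width, the optimal $N$th mode, its capacitors and its threshold are explicit. The same statements hold for mass defects in a harmonic chain with on-site springs, which obeys Eq.~(\ref{model}).

Several problems remain. The upper bound in Eq.~(\ref{twosided}) is proved only in the bulk. Its factor $2$ is optimal, but we have not found the largest mismatch for each individual spectrum. In a finite window we have prescribed one frequency at a time, rather than all of them together. Terminations with $L_e<L_1/2$ and resistive losses are not covered. The work is entirely analytical, and the thresholds (\ref{threshold}) offer a simple experimental test. For example, with $\omega_1=\omega_2$, three adjustable capacitors at a grounded end can bind two modes above the band with $M$ just over $3/5$, and never with $M\le3/5$.

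\section*{APPENDIX: Modes with prescribed frequencies}

Given an admissible $\Sigma$ and $\varepsilon>0$, we construct a defect with localized spectrum $\Sigma$, one impurity per frequency, and $M\le M_*(\Sigma)+\varepsilon$. We separate the impurities and then correct for their interaction by a fixed-point argument of Poincar\'e--Miranda type.

On each side $\sigma$, label the targets $\lambda_j$ so that $\kappa_1>\kappa_2>\cdots$. We suppress the label $\sigma$. If $s_*>0$, choose one target with $s(\lambda_j)=s_*$, assign it the site $n_j=0$, and put $f_j=m_0$. For every other target put $f_j=\mu$; its site $n_j$ will be chosen below.

Each $f_j$ is strictly increasing in $\kappa$. We can therefore choose positive numbers $u_j^\pm$ with
\be
f_j(\lambda_{j+1})<u_j^-<f_j(\lambda_j)<u_j^+<f_j(\lambda_{j-1}),
\label{box}
\ee
omitting conditions that involve absent targets. We also require $u_j^+<1$ above the band, and $\sum(u_j^+-u_j^-)<\varepsilon$ with the sum taken over both sides. If a side has infinitely many targets, then $u_j^+\to0$.

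Consider the defects $v_{n_j}=\sigma u_j$, where $u$ lies in the box $u_j^-\le u_j\le u_j^+$ over both sides. All of them have $M\le M_*+\varepsilon$. Let $\tilde\kappa_j(u)$ denote their decay rates. We claim that the sites can be chosen so that, throughout the box,
\be
u_j=u_j^+\ \Rightarrow\ \tilde\kappa_j\ge\kappa_j,\qquad\qquad
u_j=u_j^-\ \Rightarrow\ \tilde\kappa_j<\kappa_j .
\label{faces}
\ee

For the first implication, truncate the minimizers in Eq.~(\ref{single}), using the bulk ones when $f_j=\mu$. By Eq.~(\ref{box}), this gives sequences $\phi_j$ and, if $\lambda_{j+1}$ exists, $\chi_j$, both equal to $1$ at $n_j$, with
\[
\langle\phi_j,A_{\kappa_j}\phi_j\rangle<\lambda_ju_j^+,\qquad
\langle\chi_j,A_{\kappa_{j+1}}\chi_j\rangle<\lambda_{j+1}u_j^- .
\]
They are supported in a block $|n-n_j|\le R_j$, where $R_j$ does not depend on the choice of sites. Place the blocks of both sides one after another, disjoint and nonadjacent, with all blocks for which $f_j=\mu$ lying in $n\ge1$.

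If $u_j=u_j^+$, then $Q_{\lambda_j}[\phi_j]<0$. For $k<j$ we also have $Q_{\lambda_j}[\chi_k]\le Q_{\lambda_{k+1}}[\chi_k]<0$. Different blocks produce no cross terms, so $Q_{\lambda_j}\le0$ on the span of $\chi_1,\dots,\chi_{j-1},\phi_j$. Equation~(\ref{minmax}) gives $\tilde\kappa_j\ge\kappa_j$.

For the second implication, suppose that $u_j=u_j^-$ and $\tilde\kappa_j\ge\kappa_j$. By Eq.~(\ref{minmax}), some $\psi\ne0$ that vanishes at $n_1,\dots,n_{j-1}$ has $Q_{\lambda_j}[\psi]\le0$. Impurities of the opposite sign only raise $Q_{\lambda_j}$, so
\[
\langle\psi,A_{\kappa_j}\psi\rangle\le\lambda_j\sum_{k\ge j}u_k\psi_{n_k}^2 .
\]
As in Section III A, the matrix $T_{kl}=\lambda_j\sqrt{u_ku_l}\,G_{n_kn_l}$ with $k,l\ge j$ then has norm at least $1$.

On the other hand, Eq.~(\ref{box}) and the decay of $u_k^+$ give a constant $\theta_j<1$, independent of $u$ and of the sites, such that $u_k\le\theta_jf_k(\lambda_j)$ for all $k\ge j$. Suppose that distinct points of $\{0\}\cup\{n_k:k\ge j\}$ are at least $h$ apart. By Eq.~(\ref{green}), each row sum of the symmetric nonnegative matrix $T$ is at most
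\[
\theta_j\big(1+e^{-\kappa_jh}\big)+\frac{4\sup_ku_k^+}{\mu(\lambda_j)\,(e^{\kappa_jh}-1)} .
\]
This bounds the norm of $T$, and it is less than $1$ once $h\ge H_j$, for some $H_j$ independent of the sites. We enlarge the blocks before placing them, so that $R_k\ge\max_{j\le k}H_j$. The separation condition then holds for every $j$. The resulting contradiction proves Eq.~(\ref{faces}).

The box is convex. It is compact in the supremum norm because its side lengths are summable, and convergence in it is the same as coordinatewise convergence. The matrix $J$ depends continuously on $u$ in norm, so each $\tilde\kappa_j(u)$ is continuous. Define $F(u)_j$ as the point of $[u_j^-,u_j^+]$ nearest to $u_j+\kappa_j-\tilde\kappa_j(u)$. By Schauder's theorem, this continuous map of the box into itself has a fixed point.

At the fixed point, $\tilde\kappa_j<\kappa_j$ would force $u_j=u_j^+$, and $\tilde\kappa_j>\kappa_j$ would force $u_j=u_j^-$. Both contradict Eq.~(\ref{faces}), so $\tilde\kappa_j=\kappa_j$ for every target.

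If a side has infinitely many targets, this accounts for all of its modes. If it has $N<\infty$ targets, then $Q_\lambda$ is positive on the nonzero sequences that vanish at its $N$ impurities. By Eq.~(\ref{minmax}), that side has no further mode. The localized spectrum is therefore exactly $\Sigma$.

\begin{thebibliography}{99}
\bibitem{montroll} E. W. Montroll and R. B. Potts, Phys. Rev. \textbf{100}, 525 (1955).
\bibitem{granular} G. Theocharis et al., \emph{Localized breathing modes in granular crystals with defects}, arXiv:0906.4094.
\bibitem{adh} H. Ammari, B. Davies and E. O. Hiltunen, \emph{Anderson localization in the subwavelength regime}, arXiv:2205.13337.
\bibitem{gong} Y. Gong, H. Li and J. Zhang, \emph{Subwavelength resonances and localization in finite resonator chains with a size defect}, arXiv:2611.19990.
\bibitem{roy} S. Roy, \emph{A spectral viewpoint on the single defect tight-binding chain}, arXiv:2607.29467.
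\bibitem{meck} M. I. Molina, L. Q. English, M.-H. Chang and P. G. Kevrekidis, \emph{Linear impurity modes in an electrical lattice: Theory and Experiment}, arXiv:1909.10981.
\bibitem{frac} M. I. Molina, \emph{Fractional electrical impurity}, New J. Phys. \textbf{26} (2024).
\bibitem{thomas} J. Thomas, R. Arrieta, S.-C. Yang, A. J. Parzygnat and S. G. Johnson, \emph{When can phonon modes be trapped by arbitrarily weak local defects? Rigorous sufficient conditions in a monatomic lattice}, arXiv:2511.03580.
\bibitem{hs} D. Hundertmark and B. Simon, J. Approx. Theory \textbf{118}, 106 (2002); numbering as in arXiv:math-ph/0112027.
\bibitem{hlt} D. Hundertmark, E. H. Lieb and L. E. Thomas, Adv. Theor. Math. Phys. \textbf{2}, 719 (1998).
\bibitem{ggm} V. Glaser, H. Grosse and A. Martin, Commun. Math. Phys. \textbf{59}, 197 (1978).
\bibitem{schmincke} U.-W. Schmincke, Proc. Roy. Soc. Edinburgh A \textbf{80}, 67 (1978).
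\bibitem{krein} M. G. Krein, Amer. Math. Soc. Transl. (2) \textbf{1}, 163 (1955).
\bibitem{canada} A. Ca\~nada and S. Villegas, J. Eur. Math. Soc. \textbf{12}, 163 (2010).
\bibitem{guo} H. Guo and J. Qi, Electron. J. Differential Equations \textbf{2017}, No. 99 (2017).
\bibitem{ahk} H. Ammari, E. O. Hiltunen and T. Kosche, \emph{Design of defected non-hermitian chains of resonator dimers for spatial and spatio-temporal localizations}, arXiv:2305.11670.
\bibitem{valeev} N. Valeev, \emph{Optimization inverse spectral problems for Sturm--Liouville operators with potentials in $L^p(0,1)$}, arXiv:2610.40231.
\bibitem{case} K. M. Case, J. Math. Phys. \textbf{16}, 1435 (1975).
\bibitem{ks} R. Killip and B. Simon, Ann. of Math. \textbf{158}, 253 (2003).
\bibitem{ek} J. Eckhardt and A. Kostenko, Invent. Math. \textbf{238}, 391 (2024).
\bibitem{gk} F. R. Gantmacher and M. G. Krein, \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems} (AMS Chelsea, Providence, 2002), Chap. II.
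\end{thebibliography}

\end{document}
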